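\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Why Does Frequency Binning Give the Information Rate of a Gaussian Random Field? A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Sung, Poor and Yu on the
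Kullback-Leibler information rate between white noise and a stationary
Gaussian field on a $d$-dimensional lattice. The theorem states that the
normalized log-likelihood ratio converges almost surely to an average
over frequency of scalar Kullback-Leibler distances. The proof applies
the covariance matrix to a plane wave, which is an eigenvector up to a
boundary term. It consists of a fourth-moment bound, one Cauchy-Schwarz
inequality and one use of Parseval's identity. It is the same in every
dimension and quotes no limit theorem for Toeplitz matrices. It needs
only square-summable covariances, which is less than the original
theorem assumes, and a truncation removes the summability assumption
altogether.
\end{abstract}

\section{Introduction}

A large array of sensors is often used to decide whether a spatially
correlated signal is present in noise. For Neyman-Pearson detection, the
value of one sensor is measured by the Kullback-Leibler information
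(KLI) rate, the almost-sure limit of the log-likelihood ratio per
sample. Sung, Poor and Yu \cite[Theorem 2]{SPY} found this rate for
stationary Gaussian fields on a $d$-dimensional ($d$-D) lattice, and
built their analysis of \emph{ad hoc} sensor networks on it. Their
formula treats each frequency as a separate scalar test and averages
the results.

Why may the frequencies be treated separately? On a torus the Fourier
basis diagonalizes every stationary covariance, and the answer is
immediate. On a box it does not. The proof in \cite{SPY} therefore
replaces the box by a torus, and must then follow the error through a
determinant, a matrix inverse and an almost-sure limit. In this paper we
show that it is much easier to stay on the box.

\subsection{The Approach and Summary of Results}

We split the log-likelihood ratio into its mean and a fluctuation. The
fluctuation is a sum of independent terms with bounded coefficients,
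and is negligible. The mean is the trace of a single Lipschitz function
of the covariance matrix, so the determinant and the inverse need no
separate treatment. A trace can be computed by averaging over plane
waves. On a plane wave the covariance matrix acts as multiplication by
the spectrum, except that the sites outside the box are missing from the
sum. Parseval's identity gives the size of the missing part exactly.
The results are as follows.

\begin{itemize}
\item[(1)] The theorem of \cite{SPY} is proved in full, with almost-sure
convergence for every $d\ge1$ (Theorem~\ref{thm:main}). Appendix I
contains the entire proof.
\item[(2)] One further paragraph shows that the formula holds for every
spectrum with a positive lower bound (Theorem~\ref{thm:general}).
\item[(3)] Hence, for a Gaussian signal in white noise, the KLI and
mutual information (MI) formulas hold for every signal spectrum
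(Corollary~\ref{cor:hidden}).
\end{itemize}

\subsection{Related Work}

A 1-D form of the formula appears in \cite{STP}. The only proof of the
almost-sure $d$-D statement that we know of is the one in \cite{SPY}. It
takes three results from Kent and Mardia \cite{KM}: the asymptotics of
the determinant, a trace-norm bound for a block circulant approximation,
and the uniform convergence of the circulant spectrum. Two further
lemmas then treat the quadratic form by a partition of the frequency
domain.

The convergence of the mean is a case of Szeg\H{o}'s first limit theorem
\cite{GS}, which is known in $d$-D even for integrable spectra
\cite{TZ,CM}. Any proof of that theorem, together with a bound on the
fluctuation, gives another route to the KLI rate. The standard proofs
first treat powers of the matrix, through circulants \cite{Gray} or
through boundary estimates (see \cite{NP}), and then approximate by
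polynomials. The two shortest arguments that we know of use convexity
instead, and they are the closest to ours. The first bounds the trace of
a convex function from both sides by the inequalities of Berezin
\cite{Ber} and Lieb \cite{Lieb}; Camper and Mitkovski \cite{CM} develop
it in a general setting. Our weights $w_l$ below are the ones used in
that argument. The second, due to Laptev and Safarov \cite{LS}, bounds
the error in terms of the Hilbert-Schmidt norm of the block that couples
the box to its exterior. Our boundary sum is the square of that norm.
Klich and Rajagopal \cite{KR} use a similar boundary count to explain
the second-order term in 1-D.

The other ingredients are also classical. Passing a Lipschitz function
through a sum of squares in an eigenbasis is a standard device (see,
e.g., \cite{Kit}). The fourth-moment argument is Cantelli's proof of the
strong law, and the passage to integrable spectra by a trace-norm
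perturbation follows the idea of \cite{TZ}. Our contribution is the short
proof obtained by combining these ideas. It is compared with the other
routes in Section~\ref{sec:compare}.

\subsection{Notation and Organization}

Vectors and matrices are bold, $(\cdot)^T$ is the transpose,
$(\cdot)^H$ the conjugate transpose, and $\|\cdot\|$ the Euclidean norm.
We write $\iota=\sqrt{-1}$ and $|\hb|_1=|h_1|+\cdots+|h_d|$. The average
over frequency is denoted by
\[
\av{F}=\frac{1}{(2\pi)^d}\int_{[-\pi,\pi)^d}F(\om)\,d\om .
\]
Section~\ref{sec:model} sets up the model, Section~\ref{sec:rates}
states and discusses the results, and Section~\ref{sec:concl} concludes.
The main theorem is proved in Appendix I and its extensions in
Appendix II.

\section{Background and Signal Model}\label{sec:model}

Real samples $Y_\ib$ are observed on the box
$\Dn=\{0,1,\ldots,n-1\}^d$, which has $N=n^d$ sites, and are collected
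in a vector $\yb$. Under the null distribution $p_0$ they are
independent and identically distributed (i.i.d.) $\Nc(0,\sigma^2)$.
Under the alternative $p_1$ they come from a zero-mean stationary
Gaussian field on $\Zbb^d$ with spectral density $f_1$. The covariance
matrix of $\yb$ is then
\begin{equation}\label{eq:cov}
\Sig=[\gamma_{\ib-\jb}]_{\ib,\jb\in\Dn},\qquad
\gamma_\hb=\int_{[-\pi,\pi)^d}e^{\iota\hb\cdot\om}f_1(\om)\,d\om .
\end{equation}

\begin{definition}[Asymptotic KLI rate \cite{SPY}]
The asymptotic KLI rate $\Kc$ is the almost-sure limit under $p_0$, as
$n\to\infty$, of
\[
L_n=\frac1N\log\frac{p_0(\yb)}{p_1(\yb)} .
\]
\end{definition}

The rate is expressed through the normalized spectrum $g$ and a scalar
function $\phi$, defined by
\begin{equation}\label{eq:gphi}
g(\om)=\frac{(2\pi)^df_1(\om)}{\sigma^2},\qquad
\phi(x)=\frac12\left(\log x+\frac1x-1\right).
\end{equation}
Here $\phi(x)$ is the Kullback-Leibler distance
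$D(\Nc(0,\sigma^2)\,\|\,\Nc(0,\sigma^2x))$.

\section{Asymptotic Information Rates: Closed-Form Expressions from Plane Waves}
\label{sec:rates}

\subsection{The KLI Rate in General Dimension}

The assumptions of \cite[Theorem 2]{SPY} are the following.
\begin{itemize}
\item[A.1] $f_1$ is bounded below by a positive constant.
\item[A.2] $\sum_{\hb\in\Zbb^d}(1+|h_k|)|\gamma_\hb|<\infty$ for
$k=1,\ldots,d$.
\end{itemize}

\begin{theorem}[Asymptotic KLI rate in $d$-D]\label{thm:main}
Assume A.1, and assume either A.2 or the weaker condition
$\sum_\hb\gamma_\hb^2<\infty$. Then $L_n$ converges almost surely under
$p_0$ to $\av{\phi(g)}$. That is,
\begin{align}
\Kc&=\frac{1}{(2\pi)^d}\int_{[-\pi,\pi)^d}
\left[\frac12\log\frac{(2\pi)^df_1(\om)}{\sigma^2}
-\frac12\left(1-\frac{\sigma^2}{(2\pi)^df_1(\om)}\right)\right]d\om
\nonumber\\
&=\frac{1}{(2\pi)^d}\int_{[-\pi,\pi)^d}
D\bigl(\Nc(0,\sigma^2)\,\|\,\Nc(0,(2\pi)^df_1(\om))\bigr)\,d\om .
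\label{eq:K}
\end{align}
\end{theorem}

\emph{Proof:} See Appendix I.

\medskip
The proof gives a precise meaning to frequency binning. Take $\sigma=1$
and draw a frequency $\om$ uniformly. Then draw an eigenvector of
$\Sig$, with probability equal to the share of the energy of the plane
wave of frequency $\om$ that lies along it. Every eigenvector is equally
likely to be drawn, and its eigenvalue is close to $g(\om)$ in mean
square. Thus the $N$ independent scalar tests into which the problem
really decomposes are matched with the scalar tests in (\ref{eq:K}).

\subsection{Comparison with Other Proofs}\label{sec:compare}

The fourth-moment bound can be attached to any proof of Szeg\H{o}'s
theorem, so the routes differ in what they need for the mean.

\begin{itemize}
\item The circulant and moment methods need an estimate for every power
of $\Sig$, followed by the Weierstrass approximation theorem.
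\item The Berezin-Lieb method needs an upper and a lower trace
inequality, and then the convergence of the Fej\'er means of $g$ to
close the gap between them. Since $\phi''$ changes sign at $x=2$, it
also needs $\phi$ to be written as a difference of convex functions.
\item The Laptev-Safarov method needs the spectral calculus of the
infinite covariance operator, Berezin's inequality for its compression,
and a quadratic correction that makes the function convex. The boundary
sum must then be estimated as it is here.
\end{itemize}

In Appendix I, the single inequality (\ref{eq:cs}) leads directly from
the error in the mean to the boundary sum. It applies to $\phi$ as it
stands and bounds both signs of the error at once. No approximating
matrix, polynomial or smoothed spectrum is introduced. The bound is
cruder than that of \cite{LS}, but the theorem asks only for a limit,
and Remark~\ref{rem:rate} recovers the finer bound.

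\begin{remark}
Avoiding the circulant also avoids a faulty step. In the arXiv version
of \cite{SPY}, the proof of Lemma 2 asserts that all eigenvalues of
$\Sig-\mathbf C$ have the same order of magnitude, where $\mathbf C$ is
the circulant approximation, and deduces that each is $O(1/n)$. Take
$d=1$, $\gamma_0=1$, $\gamma_{\pm1}=1/4$ and all other covariances zero.
For $n\ge3$ the only nonzero entries of $\Sig-\mathbf C$ are two corner
entries equal to $-1/4$, so its eigenvalues are $\pm1/4$ and $0$. The
conclusion of that lemma is nevertheless true. It follows from
Appendix I with $1/x$ in place of $\phi(x)$ and $c_l=1/\lambda_l$.
\end{remark}

\subsection{General Spectra and Hidden Fields}

No decay rate of the covariances is actually needed.

\begin{theorem}[No summability assumption]\label{thm:general}
The conclusion of Theorem~\ref{thm:main} holds under A.1 alone.
\end{theorem}

\emph{Proof:} See Appendix II.

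\medskip
When a signal is observed in white noise, the noise itself supplies A.1.

\begin{corollary}[Signal in noise]\label{cor:hidden}
Under $p_1$, let $Y_\ib=X_\ib+W_\ib$, where $\{X_\ib\}$ is a zero-mean
stationary Gaussian field with any spectral density $f$, and
$\{W_\ib\}$ is i.i.d.\ $\Nc(0,\sigma^2)$ and independent of
$\{X_\ib\}$. Put $s=(2\pi)^df/\sigma^2$. Then the MI rate and the KLI
rate are
\begin{align*}
\mathcal I&=\lim_{n\to\infty}\frac1N\,
I\bigl(\{X_\ib\}_{\ib\in\Dn};\{Y_\ib\}_{\ib\in\Dn}\bigr)
=\frac12\av{\log(1+s)},\\
\Kc&=\mathcal I-\frac12\av{\frac{s}{1+s}} .
\end{align*}
\end{corollary}

\emph{Proof:} See Appendix II.

\medskip
For $d=2$ and a conditional autoregressive signal this is
\cite[Corollary 1]{SPY}, obtained here without checking the smoothness
of the spectrum.

\section{Conclusion and Discussion}\label{sec:concl}

We have derived the almost-sure KLI rate of a $d$-D stationary Gaussian
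field from the fact that a plane wave is an eigenvector of the
covariance matrix up to a boundary term. The geometry of the lattice
enters only in counting the sites near the boundary. Two assumptions
remain. The whiteness of the null makes the coordinates of the data in
the eigenbasis independent. The lower bound on the spectrum makes $\phi$
Lipschitz on the relevant range and bounds the coefficients of the
fluctuation. We have not treated spectra with zeros, nor revisited the
network scaling laws of \cite{SPY}, which rest on further modelling
assumptions.

\section*{Appendix I}

\noindent\emph{Proof of Theorem~\ref{thm:main}}

Dividing the samples by $\sigma$ changes neither $L_n$ nor $g$, so let
$\sigma=1$. By A.1, $g\ge a$ for some $a\in(0,1]$. On $[a,\infty)$ the
function $\phi$ is Lipschitz with constant $C=1/(2a^2)$, since
$\phi'(x)=\frac12(x^{-1}-x^{-2})$.

Let $\vb=\vb(\om)=(e^{\iota\ib\cdot\om})_{\ib\in\Dn}$ be the plane wave
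on the box. Then $\|\vb\|^2=N$, $\av{\vb\vb^H}=\Ib$, and
$\av{g\,\vb\vb^H}=\Sig$ by (\ref{eq:cov}). Let $\ub_1,\ldots,\ub_N$ be
real orthonormal eigenvectors of $\Sig$, with eigenvalues
$\lambda_1,\ldots,\lambda_N$, and put $w_l(\om)=|\ub_l^T\vb(\om)|^2$.
The three identities give
\begin{equation}\label{eq:w}
\sum_lw_l=N,\qquad \av{w_l}=1,\qquad \lambda_l=\av{g\,w_l}\ge a .
\end{equation}
Under $p_0$ the variables $\xi_l=\ub_l^T\yb$ are i.i.d.\ $\Nc(0,1)$.
With $c_l=\frac12(\lambda_l^{-1}-1)$, the Gaussian densities give
\begin{equation}\label{eq:split}
L_n=\frac{\log\det\Sig+\yb^T(\Sig^{-1}-\Ib)\yb}{2N}
=\underbrace{\frac1N\sum_l\phi(\lambda_l)}_{K_n}
+\underbrace{\frac1N\sum_lc_l(\xi_l^2-1)}_{R_n}.
\end{equation}

\emph{The fluctuation.} Expand $\Ebb_0R_n^4$, the fourth moment under
$p_0$. A term vanishes unless its four indices are equal in pairs, which
leaves at most $3N^2$ terms. Since $|c_l|\le1/a$,
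\begin{equation}\label{eq:fourth}
\Ebb_0R_n^4\le\frac{3\,\Ebb_0(\xi_1^2-1)^4}{a^4N^2}
=\frac{180}{a^4n^{2d}} .
\end{equation}
Hence $\sum_nR_n^4$ has finite expectation, and $R_n\to0$ almost surely.
No relation between the eigenbases for different $n$ is needed.

\emph{The mean.} By the first two identities in (\ref{eq:w}),
\begin{equation}\label{eq:diff}
K_n-\av{\phi(g)}
=\av{\sum_l\frac{w_l}{N}\bigl(\phi(\lambda_l)-\phi(g)\bigr)} .
\end{equation}
The right side is an average over $(l,\om)$ with total weight one. The
Cauchy-Schwarz inequality and the Lipschitz bound therefore give
\begin{equation}\label{eq:cs}
\bigl(K_n-\av{\phi(g)}\bigr)^2
\le C^2\av{\sum_l\frac{w_l}{N}(\lambda_l-g)^2}
=\frac{C^2}{N}\av{\|\Sig\vb-g\vb\|^2},
\end{equation}
where the equality holds because
$\ub_l^T(\Sig\vb-g\vb)=(\lambda_l-g)\,\ub_l^T\vb$.

By (\ref{eq:cov}), the $\ib$th entry of $g\vb$ has the Fourier series
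$\sum_{\jb\in\Zbb^d}\gamma_{\ib-\jb}e^{\iota\jb\cdot\om}$. The $\ib$th
entry of $\Sig\vb$ is the same sum restricted to $\jb\in\Dn$. So by
Parseval's identity,
\begin{equation}\label{eq:boundary}
\frac1N\av{\|\Sig\vb-g\vb\|^2}
=\frac1N\sum_{\ib\in\Dn}\sum_{\jb\notin\Dn}\gamma_{\ib-\jb}^2
\le\sum_{\hb\in\Zbb^d}\gamma_\hb^2\,
\min\left(1,\frac{|\hb|_1}{n}\right),
\end{equation}
since at most $|\hb|_1n^{d-1}$ of the $N$ sites $\ib\in\Dn$ have
$\ib-\hb\notin\Dn$. As $\sum_\hb\gamma_\hb^2<\infty$, the right side
tends to zero by dominated convergence. Thus $K_n\to\av{\phi(g)}$, and
the theorem follows from (\ref{eq:split}). \hfill$\blacksquare$

\section*{Appendix II}

This appendix is not needed for Theorem~\ref{thm:main}. We keep the
notation of Appendix I, with $\sigma=1$.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:general}}

Equations (\ref{eq:w})--(\ref{eq:fourth}) use only A.1. It therefore
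suffices to show that
\begin{equation}\label{eq:szego}
\frac1N\sum_l\psi(\lambda_l)\to\av{\psi(g)}
\end{equation}
for every real function $\psi$ on $[a,\infty)$ with a finite Lipschitz
constant $C$. For square-integrable $g$ this is
(\ref{eq:diff})--(\ref{eq:boundary}), where no other property of $\phi$
was used. In general, let $m\ge a$ and $\tilde g=\min(g,m)$, and let
$\tilde\Sig=\av{\tilde g\,\vb\vb^H}$ be the corresponding covariance
matrix, with eigenvalues $\tilde\lambda_l$. The matrix
$\Sig-\tilde\Sig=\av{(g-\tilde g)\vb\vb^H}$ is positive semidefinite and
has trace $N\av{g-\tilde g}$. With both lists of eigenvalues in
increasing order, the min-max principle gives
$\lambda_l\ge\tilde\lambda_l\ge a$. Hence
\[
\frac1N\sum_l\bigl|\psi(\lambda_l)-\psi(\tilde\lambda_l)\bigr|
\le\frac CN\sum_l(\lambda_l-\tilde\lambda_l)=C\av{g-\tilde g},
\]
and also $|\av{\psi(g)}-\av{\psi(\tilde g)}|\le C\av{g-\tilde g}$. Since
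(\ref{eq:szego}) holds for the bounded spectrum $\tilde g$,
\[
\limsup_{n\to\infty}
\left|\frac1N\sum_l\psi(\lambda_l)-\av{\psi(g)}\right|
\le2C\av{g-\tilde g}.
\]
The right side tends to zero as $m\to\infty$, because
$\av{g}=\gamma_0<\infty$. \hfill$\blacksquare$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:hidden}}

Here $g=1+s\ge1$, so A.1 holds. The MI on $\Dn$ is the differential
entropy of $\yb$ minus that of the noise, which is
$\frac12\log\det\Sig=\frac12\sum_l\log\lambda_l$. The formula for
$\mathcal I$ is then (\ref{eq:szego}) with $\psi(x)=\frac12\log x$. The
formula for $\Kc$ follows from Theorem~\ref{thm:general}, since
$\phi(1+s)=\frac12\log(1+s)-\frac{s}{2(1+s)}$. \hfill$\blacksquare$

\begin{remark}[Rate of convergence of the mean]\label{rem:rate}
In (\ref{eq:diff}), expand $\phi(g)$ about $\lambda_l$ by Taylor's
theorem. The linear term averages to zero, because
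$\av{(g-\lambda_l)w_l}=0$ by (\ref{eq:w}). Hence $|K_n-\Kc|$ is at most
$\frac12\sup_{x\ge a}|\phi''(x)|$ times the left side of
(\ref{eq:boundary}). This is the bound of Laptev and Safarov \cite{LS}
in the present setting, and under A.2 it is $O(1/n)$.
\end{remark}

\begin{thebibliography}{13}

\bibitem{SPY} Y. Sung, H. V. Poor and H. Yu, ``How much information can
one get from a wireless ad hoc sensor network over a correlated random
field?'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009;
arXiv:0903.1496.

\bibitem{STP} Y. Sung, L. Tong and H. V. Poor, ``Neyman-Pearson
detection of Gauss-Markov signals in noise: Closed-form error exponent
and properties,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{KM} J. T. Kent and K. V. Mardia, ``Spectral and circulant
approximations to the likelihood for stationary Gaussian random
fields,'' \emph{J. Statist. Plann. Inference}, vol.~50, 1996.

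\bibitem{GS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and
Their Applications}. University of California Press, 1958.

\bibitem{TZ} E. E. Tyrtyshnikov and N. L. Zamarashkin, ``Spectra of
multilevel Toeplitz matrices: Advanced theory via simple matrix
relationships,'' \emph{Linear Algebra Appl.}, vol.~270, 1998.

\bibitem{CM} T. Camper and M. Mitkovski, ``A semi-classical
Szeg\H{o}-type limit theorem for Toeplitz operators,''
arXiv:2411.19298.

\bibitem{Gray} R. M. Gray, ``Toeplitz and circulant matrices: A
review,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~2, 2006.

\bibitem{NP} N. Nikolski and A. Pushnitski, ``Szeg\H{o}-type limit
theorems for `multiplicative Toeplitz' operators and non-F{\o}lner
approximations,'' \emph{St. Petersburg Math. J.}, vol.~32, 2021;
arXiv:2001.01474.

\bibitem{Ber} F. A. Berezin, ``Covariant and contravariant symbols of
operators,'' \emph{Math. USSR-Izv.}, vol.~6, 1972.

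\bibitem{Lieb} E. H. Lieb, ``The classical limit of quantum spin
systems,'' \emph{Comm. Math. Phys.}, vol.~31, 1973.

\bibitem{LS} A. Laptev and Yu. Safarov, ``Szeg\H{o} type limit
theorems,'' \emph{J. Funct. Anal.}, vol.~138, 1996.

\bibitem{KR} I. Klich and R. Rajagopal, ``An elementary approach to the
Szeg\H{o} theorems,'' arXiv:2610.12724, 2026.

\bibitem{Kit} F. Kittaneh, ``On Lipschitz functions of normal
operators,'' \emph{Proc. Amer. Math. Soc.}, vol.~94, 1985.

\end{thebibliography}

\end{document}
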